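\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Cyclic actions on definite $4$-manifolds]{A short proof of the weight theorem for cyclic actions on definite $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z_p$, $p$ a prime, act smoothly on a closed, positive definite $4$-manifold $X$ with $H_1(X;\Z)=0$, and with no cyclotomic summands in $H^2(X;\Z)$ if $p=2$. Extending work of Hambleton--Lee and Hambleton--Tanase, Baraglia showed that the fixed point data and the weights of equivariant line bundles are those of an equivariant connected sum of linear actions on $\CP^2$. We give a short proof which treats all primes at once. We keep the Lefschetz formula for the Dirac operator over the complex numbers, where the equivariant Donaldson theorem says that certain indices are zero and certain others are roots of unity. The rest is linear algebra.
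\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $\omega=e^{2\pi i/p}$, and $G=\Z_p=\langle g\rangle$ acts smoothly, non-trivially and preserving orientation on a closed, oriented, positive definite $4$-manifold $X$ with $H_1(X;\Z)=0$. When $p=2$ we exclude {\em cyclotomic summands}, that is, classes $e\in H^2(X;\Z)$ with $e^2=1$ and $ge=-e$. By Donaldson's theorem \cite{don} the lattice $H^2(X;\Z)$ is diagonal, and $G$ permutes its unit vectors. No orbit contains both $e$ and $-e$, by parity if $p$ is odd and by assumption if $p=2$. We can therefore fix an orthonormal basis
\[
e_1,\dots,e_t,\qquad f_{j,k}\quad (1\le j\le r,\ k\in\Z_p)
\]
with $ge_i=e_i$ and $gf_{j,k}=f_{j,k+1}$. Put $f_j=\sum_k f_{j,k}$.

Write $\C_w$ for the representation of {\em weight} $w\in\Z_p$, on which $g$ acts by $\omega^w$. The fixed set $F$ is a union of points and $2$-spheres (Lemma \ref{lem:fix}). An isolated fixed point $x$ has {\em normal weights} $(a,b)$ if $T_xX\cong\C_a\oplus\C_b$ as oriented representations. Such pairs are always taken up to $(a,b)\sim(b,a)\sim(-a,-b)$. The normal bundle of an oriented fixed sphere is a complex line bundle, and its weight $c$ is the {\em normal weight} of the sphere. Reversing the orientation of the sphere negates $c$. An equivariant line bundle on $X$ likewise has a {\em weight} on each component of $F$.

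The model actions are {\em equivariant connected sums of linear actions on $\CP^2$}. These are obtained from a linear action on $S^4$ by successively attaching linear copies of $\CP^2$ at fixed points, and $p$ cyclically permuted copies along free orbits. The initial $S^4$ is absorbed by the first summand attached at a fixed point, so it matters only when $t=0$ (compare \cite[\S 1]{ht}). Our aim is to prove the following result, which is \cite[Theorem 1.1]{bar3}.

\begin{theorem}\label{thm:main}
For $X$ and $G$ as above, there is an equivariant connected sum $X'$ of linear actions on $\CP^2$ such that:
\begin{itemize}
\item[(1)] There is a $G$-equivariant isometry $\phi:H^2(X';\Z)\to H^2(X;\Z)$.
\item[(2)] The isolated fixed points and the oriented fixed spheres of $X'$ correspond bijectively to those of $X$. Corresponding components have equal normal weights, and corresponding spheres satisfy $\phi[\Sigma']=[\Sigma]$.
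\item[(3)] For each $i$, the classes $e_i$ and $\phi^{-1}(e_i)$ are represented by equivariant line bundles whose weights agree on corresponding components. The same holds for every class in $H^2(X;\Z)^G$.
\end{itemize}
\end{theorem}

For simply-connected $X$ and odd $p$, parts (1) and (2) go back to Hambleton--Lee \cite{hl1,hl2} and Hambleton--Tanase \cite{ht}, who used equivariant instanton moduli spaces. The full statement is due to Baraglia \cite{bar3}, building on his work on families \cite{bar2}. He expands the Lefschetz formulas for the signature and Dirac operators to fourth order modulo $p$ and classifies the solutions of the resulting congruences. Separate arguments are needed for each of $p=2,3,5$, and the $G$-signature theorem is used once more to recover the integral classes of the fixed spheres.

We take our overall plan from \cite{bar3}. As there, the input from Seiberg--Witten theory is the equivariant Donaldson theorem of \cite{bar}, applied to spin$^c$-structures of index $0$ and $1$. Its consequences are recorded in an algebra attached to $F$, and copies of $\CP^2$ are split off one at a time, in one of three ways. No result of \cite{bar3} is used, however. The difference is that we never reduce modulo $p$. Our algebra is $H^*(F;\C)$, and a line bundle is represented in it by its Chern character. Complex conjugation then shows that any two of the line bundles $L_i$ representing the $e_i$ satisfy a relation $(L_i-\lambda)(L_j-\lambda')=0$ in this algebra. Minimising the dimension of an ideal finds a summand to split off, and its normal weights can be read from the denominators in the Lefschetz formula. The degrees of line bundles on fixed spheres remain integers throughout. We need no congruences, no signature theorem and no special treatment of small primes.

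\subsection{Structure of the paper}
Section \ref{sec:index} recalls the Lefschetz formula and the equivariant Donaldson theorem. Section \ref{sec:systems} condenses their consequences into the notion of an index system. In Section \ref{sec:decomp} we show that every index system is realised by a connected sum, and deduce Theorem \ref{thm:main}.

\section{The equivariant index}\label{sec:index}

We begin with two standard facts. For the first, compare \cite[Proposition 2.4]{ed}.

\begin{lemma}\label{lem:fix}
The fixed set $F$ consists of $n$ points and $m$ spheres, with $n+2m=t+2$.
\end{lemma}
\begin{proof}
The components of $F$ are points and closed surfaces, and the surfaces are orientable if $p$ is odd. The group $H^*(X;\Z)$ lies in even degrees and is a sum of $t+2$ trivial modules and $r$ free $\Z[G]$-modules. So the Borel spectral sequence degenerates, and for $d>4$ the group $H^d_G(X;\Z)$ is zero if $d$ is odd and has order $p^{t+2}$ if $d$ is even. In these degrees it is isomorphic to $H^d(F\times BG;\Z)$, which is $H^1(F;\Z_p)$ for odd $d$ and $H^0(F;\Z_p)\oplus H^2(F;\Z_p)$ for even $d$. The lemma follows.
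\end{proof}

\begin{lemma}\label{lem:lift}
A line bundle or spin$^c$-structure on $X$ whose first Chern class is $G$-invariant can be made $G$-equivariant.
\end{lemma}
\begin{proof}
As $H^2(X;\Z)$ is torsion free, $g$ preserves the isomorphism class and so has a unitary lift $\tilde g$. Then $\tilde g^p$ is a $G$-invariant map $X\to S^1$. It equals $e^{i\theta}$ for a real function $\theta$, because $H^1(X;\Z)=0$. The function $\theta\circ g-\theta$ is constant and sums to zero over an orbit, so $\theta$ is invariant. Hence $e^{-i\theta/p}\tilde g$ has order $p$.
\end{proof}

For an equivariant spin$^c$-structure $\mathfrak{s}$, let $D(\mathfrak{s})\in R[G]$ be the index of the Dirac operator. Its virtual dimension is $(c_1(\mathfrak{s})^2-\sigma(X))/8$. The following is the equivariant Donaldson theorem.

\begin{theorem}[{\cite[Theorems 8.1 and 9.1]{bar}}]\label{thm:don}
For every equivariant spin$^c$-structure $\mathfrak{s}$ on $X$, each $\C_w$ has non-negative multiplicity in $D(\mathfrak{s})$.
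\end{theorem}

The cited theorems, for $p=2$ and for odd $p$ respectively, say that these multiplicities are non-positive on any closed oriented smooth $4$-manifold $M$ with $H^+(M)^G=0$. Theorem \ref{thm:don} is the case where $M$ is $X$ with its orientation reversed, which negates the index.

Orient the fixed spheres and set
\[
A=H^*(F;\C)\cong \C^n\times\big(\C[\tau]/(\tau^2)\big)^m .
\]
We write $1_Z\in A$ for the idempotent of a union $Z$ of components, and $\tau_\Sigma$ for the positive generator of $H^2(\Sigma;\Z)$. An equivariant line bundle $L$ has a Chern character $\ch_g(L)\in A$, which is multiplicative in $L$. It is given by
\begin{equation}\label{equ:line}
\omega^w\ \text{ on a point},\qquad \omega^w(1+u\tau_\Sigma)\ \text{ on a sphere }\Sigma,
\end{equation}
where $w\in\Z_p$ and $u\in\Z$ are the weight and the degree of $L$ on that component.

For complex numbers $\alpha,\beta$ we write $\alpha\doteq\beta$ if $\alpha=\omega^s\beta$ for some $s$. We also put $[a]=\omega^a-1$, so that $[-a]\doteq-[a]$.

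\begin{proposition}\label{prop:lef}
Given an equivariant spin$^c$-structure $\mathfrak{s}$, there is a linear map $\chi:A\to\C$ such that $\chi(\ch_g(L))$ is the trace of $g$ on $D(\mathfrak{s}\otimes L)$ for every equivariant line bundle $L$, and such that
\begin{equation}\label{equ:local}
\chi(1_x)\doteq\frac{1}{[a][b]},\qquad \chi(\tau_\Sigma)\doteq\frac{1}{[c]}
\end{equation}
for each isolated point $x$ with normal weights $(a,b)$ and each sphere $\Sigma$ with normal weight $c$.
\end{proposition}
\begin{proof}
Along a component $Z$ of $F$ with normal bundle $N_Z$, the bundle $TX=TZ\oplus N_Z$ has an invariant complex structure inducing the given orientations. There $\mathfrak{s}$ is the canonical spin$^c$-structure twisted by an equivariant line bundle $E_Z$. The Atiyah--Singer Lefschetz formula \cite{as} says that the trace in question is $\chi(\ch_g(L))$, where
\[
\chi(z)=\sum_Z\int_Z z\,\frac{\ch_g(E_Z)\operatorname{Td}(Z)}{\ch_g(\Lambda_{-1}N_Z^*)} .
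\]
The degree zero part of the fraction is a power of $\omega$ divided by $(1-\omega^{-a})(1-\omega^{-b})$ at a point, or by $1-\omega^{-c}$ on a sphere. This gives (\ref{equ:local}).
\end{proof}

\section{Index systems}\label{sec:systems}

The next definition takes the place of the weight systems of \cite{bar3}.

\begin{definition}
An {\em index system} of rank $t\ge 0$ consists of a finite disjoint union $F$ of points and oriented $2$-spheres, labelled by non-zero normal weights $(a,b)$ and $c$, together with elements $\ell_1,\dots,\ell_t$ of $A=H^*(F;\C)$ of the form (\ref{equ:line}) and a linear map $\chi:A\to\C$. We require:
\begin{itemize}
\item[(I1)] $\dim A=t+2$.
\item[(I2)] $\chi$ satisfies (\ref{equ:local}).
\item[(I3)] $\chi\big(\prod_{i\in S}\ell_i\big)=0$ for every subset $S\subseteq\{1,\dots,t\}$. In particular $\chi(1)=0$.
\item[(I4)] $\chi(\ell_i^2)\doteq 1$ for all $i$, and $\chi(\ell_i^2\ell_j)\doteq 1$ for all $i\ne j$.
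\end{itemize}
\end{definition}

Using Lemma \ref{lem:lift}, choose equivariant line bundles $L_i$ and $M_j$ on $X$ with first Chern classes $e_i$ and $f_j$, and an equivariant spin$^c$-structure $\mathfrak{s}$ with $c_1(\mathfrak{s})=-\sum_i e_i-\sum_j f_j$. Put $\ell_i=\ch_g(L_i)$ and $\mu_j=\ch_g(M_j)$, and let $\chi$ be given by Proposition \ref{prop:lef}.

\begin{proposition}\label{prop:system}
These $F$, $\ell_i$ and $\chi$ form an index system of rank $t$. Moreover $\chi(\mu_j)=\chi(\mu_j\ell_i)=0$ for all $i,j$.
\end{proposition}
\begin{proof}
We already have (I1) and (I2). If $c_1(L)=\sum_i k_ie_i+\sum_j h_jf_j$, then $c_1(\mathfrak{s}\otimes L)=\sum_i(2k_i-1)e_i+\sum_j(2h_j-1)f_j$. So by Theorem \ref{thm:don}, $D(\mathfrak{s}\otimes L)$ is a genuine representation of dimension
\[
\sum_i\frac{k_i(k_i-1)}{2}+p\sum_j\frac{h_j(h_j-1)}{2}.
\]
If all the coefficients $k_i,h_j$ are $0$ or $1$, this representation is zero, which gives (I3) and the last assertion. For $L=L_i^2$ or $L=L_i^2\otimes L_j$ it is one-dimensional, which gives (I4).
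\end{proof}

We say that an index system is {\em realised} by $Y$ if the following hold. The $G$-manifold $Y$ is obtained from a linear $S^4$ by attaching $t$ linear copies of $\CP^2$ at fixed points. Its fixed set, with its normal weights, is identified with $F$. Finally, the $\ell_i$ are the Chern characters of equivariant line bundles on $Y$ whose first Chern classes form an orthonormal basis of $H^2(Y;\Z)$. Neither the axioms nor realisability are affected by re-indexing the $\ell_i$ or multiplying them by powers of $\omega$.

\begin{example}\label{ex:cp2}
Let $w_1,w_2\in\Z_p$ with $w_1\neq0$, and put $w_0=0$. Let $P(w_1,w_2)$ be $\CP^2$ with the action $g[z_0:z_1:z_2]=[z_0:\omega^{-w_1}z_1:\omega^{-w_2}z_2]$. Let $q_0,q_1,q_2$ be the coordinate points and let $\{i,j,k\}=\{0,1,2\}$. At $q_i$ the bundle $\mathcal{O}(1)$ has weight $w_i$ and the tangent space has weights $(w_i-w_j,w_i-w_k)$. If $w_i=w_j$, the line through $q_i$ and $q_j$ is fixed. On this line the degree $u$ of $\mathcal{O}(1)$ and the normal weight $c$ satisfy $(u,c)=\pm(1,w_i-w_k)$, and both signs occur, according to the orientation we give the line.
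\end{example}

The following lemma recovers normal weights from (\ref{equ:local}). It is an elementary case of the principle behind Franz's independence lemma, which Atiyah--Bott \cite{ab} used for the same purpose.

\begin{lemma}\label{lem:cyc}
Let $a,b,a',b',c,w\in\Z_p$ be non-zero and let $u\in\Z$.
\begin{itemize}
\item[(1)] If $[a][b]\doteq[a'][b']$, then $(a,b)\sim(a',b')$.
\item[(2)] If $u[w]\doteq[c]$, then $(u,c)=\pm(1,w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Every integer relation among $1,\omega,\dots,\omega^{p-1}$ has all its coefficients equal, so a relation whose coefficients sum to zero is trivial. We may therefore compare coefficients. In (1) we have, for some $s$,
\[
\omega^{s}+\omega^{s+a+b}-\omega^{s+a}-\omega^{s+b}=1+\omega^{a'+b'}-\omega^{a'}-\omega^{b'},
\]
and there is no cancellation on either side. The positive terms show that $s=0$ or $s=-a-b$. The negative terms then give $\{a',b'\}=\{a,b\}$ or $\{-b,-a\}$. In (2) we have $u\omega^w-u=\omega^{s+c}-\omega^s$. So either $u=1$, $s=0$ and $c=w$, or $u=-1$, $s=w$ and $c=-w$.
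\end{proof}

\section{Decomposition of index systems}\label{sec:decomp}

Fix an index system of rank $t$, and identify $\C$ with $\C\cdot 1\subset A$. By (I3) and (I4),
\begin{equation}\label{equ:quad}
\chi\big((\ell_i-\alpha)(\ell_i-\beta)\big)=\chi(\ell_i^2)\doteq 1\qquad\text{for all }\alpha,\beta\in\C.
\end{equation}
In particular $(\ell_i-\alpha)(\ell_i-\beta)$ is never zero.

\begin{lemma}\label{lem:scalar}
If $z\in A$ satisfies $\chi(z)=0$ and $\chi(z\ell_i)=0$ for all $i$, then $z\in\C$.
\end{lemma}
\begin{proof}
For an element $z=\alpha_0+\sum_j\alpha_j\ell_j$, (I3) gives $\chi(z\ell_i)=\alpha_i\chi(\ell_i^2)$. As $\chi(\ell_i^2)\neq0$, it follows that $1,\ell_1,\dots,\ell_t$ are linearly independent. They lie in $\ker\chi$, which has dimension $t+1$ by (I1) and (I2), so they span it. The given $z$ therefore has the above form, and $\alpha_1=\dots=\alpha_t=0$.
\end{proof}

The next two results are multiplicative counterparts of \cite[Propositions 5.1, 5.2 and 5.11]{bar3}.

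\begin{lemma}\label{lem:product}
For $i\ne j$ put $\lambda_{ij}=\chi(\ell_i\ell_j^2)/\chi(\ell_j^2)$. Then $\lambda_{ij}\doteq1$ and
\[
(\ell_i-\lambda_{ij})(\ell_j-\lambda_{ji})=0 .
\]
\end{lemma}
\begin{proof}
The first claim follows from (I4). Let $z$ denote the product. By (I3), $\chi(z)=0$ and $\chi(z\ell_k)=0$ for $k\neq i,j$. Also $\chi(z\ell_j)=\chi(\ell_i\ell_j^2)-\lambda_{ij}\chi(\ell_j^2)=0$, and symmetrically $\chi(z\ell_i)=0$. So $z\in\C$ by Lemma \ref{lem:scalar}.

Consider the conjugate-linear ring automorphism of $A$ which fixes each $1_Z$ and negates each $\tau_\Sigma$. It inverts every element $\ell$ of the form (\ref{equ:line}). For $|\lambda|=1$ it therefore sends $\ell-\lambda$ to $-(\ell-\lambda)/(\lambda\ell)$. Applying it to $z$ gives
\[
z=\bar z\,\lambda_{ij}\lambda_{ji}\,\ell_i\ell_j .
\]
Multiply by $\ell_i$ and apply $\chi$. Since $\chi(\ell_i)=0$ and $\chi(\ell_i^2\ell_j)\neq0$, we get $\bar z=0$.
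\end{proof}

\begin{proposition}\label{prop:leaf}
Let $t\ge1$. After re-indexing, and multiplying $\ell_t$ by a power of $\omega$, the element $y=\ell_t-1$ satisfies $\dim yA=2$ and $y\ell_j\in\C y$ for all $j<t$.
\end{proposition}
\begin{proof}
Choose an index $i$ and a number $\lambda\doteq1$ for which the ideal $(\ell_i-\lambda)A$ has the least possible dimension. We may assume that $i=t$ and $\lambda=1$. The ideal $yA$ is proper, because $\ell_t-\omega^w$ is not invertible when $w$ is one of the weights of $\ell_t$.

Let $j<t$ and put $y_j=\ell_j-\lambda_{jt}$. Lemma \ref{lem:product} says that $yy_j=(\lambda_{tj}-1)y_j$. Suppose $\lambda_{tj}\neq1$. Then $y_jA\subseteq yA$, and equality holds by minimality. So $\ell_t-\lambda_{tj}$, which annihilates $y_j$, also annihilates $y$. This contradicts (\ref{equ:quad}). Hence $yy_j=0$, that is, $y\ell_j=\lambda_{jt}y$.

If $z\in yA$ and $\chi(z)=\chi(z\ell_t)=0$, then also $\chi(z\ell_j)=\lambda_{jt}\chi(z)=0$ for $j<t$. By Lemma \ref{lem:scalar}, $z$ is a scalar in a proper ideal, so $z=0$. Thus $\dim yA\le2$. Finally, $y$ and $y^2$ are linearly independent by (\ref{equ:quad}).
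\end{proof}

\begin{theorem}\label{thm:real}
Every index system can be realised.
\end{theorem}
\begin{proof}
We use induction on $t$. If $t=0$, then $F$ is one sphere or two points. A sphere with normal weight $c$ is realised by $S^4\subset\mathbb{R}^3\oplus\C_c$. For two points with normal weights $(a,b)$ and $(a',b')$, the equation $\chi(1)=0$ gives $[a'][b']\doteq-[a][b]\doteq[a][-b]$. So $(a',b')\sim(a,-b)$ by Lemma \ref{lem:cyc}, and the system is realised by $S^4\subset\mathbb{R}\oplus\C_a\oplus\C_b$.

Now let $t\ge1$, take $y$ as in Proposition \ref{prop:leaf}, and write $\ell=\ell_t$. Let $Z$ be the union of the components of $F$ on which $y\neq0$. A point of $Z$ contributes $1$ to $\dim yA$. A sphere of $Z$ contributes $2$ if $\ell$ has non-zero weight on it, and $1$ otherwise. Since $\dim yA=2$ and $y^2\neq0$, there are three cases (compare \cite[Lemma 5.13]{bar3}). In each of them we apply (\ref{equ:quad}), (I2) and Lemma \ref{lem:cyc} to identify $Z$ with part of the fixed set of Example \ref{ex:cp2}.

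{\bf Case 1.} $Z$ is a pair of points $x_1,x_2$, at which $\ell$ has weights $w_1,w_2\neq0$. We have
\[
(\ell-1)(\ell-\omega^{w_2})=\omega^{w_2}[w_1][w_1-w_2]\,1_{x_1}.
\]
Hence $w_1\ne w_2$, and $x_1$ has normal weights $(w_1,w_1-w_2)$. By symmetry $x_2$ has normal weights $(w_2,w_2-w_1)$. These are the data at $q_1,q_2\in P(w_1,w_2)$.

{\bf Case 2.} $Z$ is a sphere $\Sigma$ with normal weight $c$, on which $\ell=\omega^w(1+u\tau_\Sigma)$ with $w\neq0$. We have
\[
(\ell-1)(\ell-\omega^w)=\omega^w u[w]\,\tau_\Sigma .
\]
Hence $(u,c)=\pm(1,w)$. Put $w_1=w_2=w$. These are the data on the fixed line of $P(w_1,w_2)$, suitably oriented.

{\bf Case 3.} $Z$ consists of a point $x$ and a sphere $\Sigma$ with normal weight $c$, and $y=[w]1_x+u\tau_\Sigma$ with $w\neq0$. We have
\[
(\ell-1)^2=[w]^2\,1_x,\qquad (\ell-1)(\ell-\omega^w)=\omega^w u[-w]\,\tau_\Sigma .
\]
Hence $x$ has normal weights $(w,w)$, and $(u,c)=\pm(1,-w)$. Put $w_1=w$ and $w_2=0$. These are the data at $q_1$ and on the fixed line of $P(w_1,w_2)$, suitably oriented.

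Next we construct a system of rank $t-1$. In Cases 1 and 2, let $F\to F'$ collapse $Z$ to a new point $x_0$, and give $x_0$ the normal weights $(w_1,-w_2)$. In Case 3, let $F'=F\setminus\{x\}$ and let $F\to F'$ be a retraction sending $x$ into $\Sigma$. Pullback identifies $A'=H^*(F';\C)$ with a subalgebra of $A$ of dimension $t+1$. For $j<t$, the condition $y\ell_j\in\C y$ says that $\ell_j$ is a scalar on $Z$ in Cases 1 and 2, and that it has the same weight on $x$ and $\Sigma$ in Case 3. So $\ell_1,\dots,\ell_{t-1}$ lie in $A'$.

These elements and $\chi|_{A'}$ inherit all the axioms, except possibly (I2) at the new point $x_0$ of Cases 1 and 2. In those cases
\[
(\ell-\omega^{w_1})(\ell-\omega^{w_2})=[w_1][w_2]\,(1-1_Z).
\]
Since $\chi(1)=0$, Equation (\ref{equ:quad}) gives $\chi(1_Z)\doteq-1/([w_1][w_2])\doteq1/([w_1][-w_2])$, which is (I2) at $x_0$. By induction the new system is realised by some $Y$, with line bundles $L'_1,\dots,L'_{t-1}$.

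Finally we form an equivariant connected sum of $Y$ and $P=P(w_1,w_2)$. In Cases 1 and 2 we join $x_0$ to $q_0$. Their normal weights $(w_1,-w_2)$ and $(-w_1,-w_2)$ match by an orientation-reversing isomorphism. In Case 3 we join a point of $\Sigma$ to $q_0$, which lies on the fixed line. Both oriented spheres have normal weight $c$, so we can glue by a map which reverses their tangent planes and is complex linear on their normal planes. They then merge into one oriented sphere with normal weight $c$.

In each case the fixed set of $Y\#P$, with its normal weights, is $F$. Pull back $L'_1,\dots,L'_{t-1}$ and $\mathcal{O}(1)$ by the collapse maps from $Y\#P$ to $Y$ and to $P$. The first Chern classes of these bundles form an orthonormal basis. The first collapse map induces the inclusion $A'\subset A$, so the pullback of $L'_j$ has Chern character $\ell_j$. The pullback of $\mathcal{O}(1)$ has Chern character $\ell$ on $Z$ by the identifications made in the three cases. Elsewhere its Chern character is $1$, because $\mathcal{O}(1)$ has weight $0$ at $q_0$. So $Y\#P$ realises the given system.
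\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$, with line bundles $L_1',\dots,L_t'$, realise the index system of Proposition \ref{prop:system}. Form $X'$ by attaching copies of $\CP^2$ to $Y$ along $r$ free orbits, and pull the $L'_i$ back to $X'$. Then $H^2(X';\Z)$ has an orthonormal basis consisting of the invariant classes $e_i'=c_1(L_i')$ and classes $f'_{j,k}$ of the new summands, with $gf'_{j,k}=f'_{j,k+1}$. Setting $\phi(e_i')=e_i$ and $\phi(f'_{j,k})=f_{j,k}$ gives (1).

By construction, the fixed sets of $X$ and $X'$ correspond and have the same normal weights, and $L_i$ and $L_i'$ have the same weight and degree on corresponding components. In particular $\langle e_i,[\Sigma]\rangle=\langle e_i',[\Sigma']\rangle$ for corresponding spheres.

By Proposition \ref{prop:system} and Lemma \ref{lem:scalar}, each $\mu_j=\ch_g(M_j)$ is a scalar. So $M_j$ has the same weight on all components of $F$, and degree zero on each fixed sphere $\Sigma$. As $[\Sigma]$ is invariant, $p\langle f_{j,k},[\Sigma]\rangle=\langle f_j,[\Sigma]\rangle=0$. The same argument applies to $X'$. Thus $[\Sigma]$ and $\phi[\Sigma']$ have the same coordinates in our orthonormal basis, which completes (2).

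We have already proved (3) for the $e_i$. After tensoring with characters of $G$, the bundles representing $f_j$ and $\phi^{-1}(f_j)$ have all weights zero. Since the $e_i$ and $f_j$ generate $H^2(X;\Z)^G$, taking tensor products gives (3) for every invariant class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M. F. Atiyah, R. Bott, A Lefschetz fixed point formula for elliptic complexes. II. Applications, {\em Ann. of Math.} (2) {\bf 88} (1968), 451--491.

\bibitem{as} M. F. Atiyah, I. M. Singer, The index of elliptic operators. III, {\em Ann. of Math.} (2) {\bf 87} (1968), 546--604.

\bibitem{bar} D. Baraglia, Constraints on families of smooth $4$-manifolds from Bauer--Furuta invariants, {\em Algebr. Geom. Topol.} {\bf 21} (2021), 317--349.

\bibitem{bar2} D. Baraglia, Tautological classes of definite $4$-manifolds, {\em Geom. Topol.} {\bf 27} (2023), 641--698.

\bibitem{bar3} D. Baraglia, Weights of finite cyclic actions on definite $4$-manifolds, arXiv:2609.14328 (2026).

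\bibitem{don} S. K. Donaldson, The orientation of Yang--Mills moduli spaces and $4$-manifold topology, {\em J. Differential Geom.} {\bf 26} (1987), 397--428.

\bibitem{ed} A. L. Edmonds, Aspects of group actions on four-manifolds, {\em Topology Appl.} {\bf 31} (1989), 109--124.

\bibitem{hl1} I. Hambleton, R. Lee, Perturbation of equivariant moduli spaces, {\em Math. Ann.} {\bf 293} (1992), 17--37.

\bibitem{hl2} I. Hambleton, R. Lee, Smooth group actions on definite $4$-manifolds and moduli spaces, {\em Duke Math. J.} {\bf 78} (1995), 715--732.

\bibitem{ht} I. Hambleton, M. Tanase, Permutations, isotropy and smooth cyclic group actions on definite $4$-manifolds, {\em Geom. Topol.} {\bf 8} (2004), 475--509.

\end{thebibliography}

\end{document}
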